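\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gr}{\mathrm{gr}}
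\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Ex}{\mathrm{ex}}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\fib}{fib}
\newcommand{\defterm}[1]{\textbf{\emph{#1}}}

\title{The integral isomorphism for higher Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kinjo, Park and Safronov computed the hyperbolic localization of the Donaldson--Thomas perverse sheaf on a quasi-separated $1$-Artin stack with affine stabilizers. We remove these three hypotheses. Their integral isomorphism holds for an oriented $(-1)$-shifted symplectic higher Artin stack as soon as its stacks of graded and filtered points are Artin, which is the condition needed to state it. In particular it holds on the entire moduli stack of objects of a $3$-Calabi--Yau category. This gives the cohomological integral identity for every pair of objects, and actions of cohomological Hall algebras on the cohomology of stacks of complexes. The proof replaces the Luna slice theorem for stacks by nested Artin approximation and a rigidity property of vanishing cycles.
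\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Cohomological Hall algebras and complexes}

Let $\cC$ be a dg category of finite type with a $3$-Calabi--Yau structure. Its moduli stack of objects $\fM_\cC$ \cite{TV07} is $(-1)$-shifted symplectic \cite{BD}. Let $\fM\subset\fM_\cC$ be an open substack which contains $0$ and is closed under direct sums. Fibre sequences $F'\to F\to F''$ of objects of $\fM$ form a correspondence
\[
\fM\times\fM\xleftarrow{\ \gr\ }\fM^{2\text{-filt}}\xrightarrow{\ \ev\ }\fM,\qquad \gr=(F'',F'),\quad \ev=F.
\]
Kinjo, Park and Safronov \cite[Theorem A]{KPS} constructed the cohomological Hall algebra (CoHA) predicted by Kontsevich and Soibelman \cite{KS10} by computing $\gr_*\ev^!\varphi_\fM$, where $\varphi_\fM$ is the Donaldson--Thomas (DT) perverse sheaf of \cite{BBDJS,BBBBJ}.

Their computation requires $\fM$ to be $1$-Artin, so that its objects have no negative self-extensions. This excludes $F\oplus F[1]$ for every $F\neq0$, and hence excludes $\fM_\cC$ itself. We lift the restriction. Put
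\[
\chi(F'',F')=\sum_i(-1)^i\dim\Ext^i(F'',F'),
\]
and let $\chi_{\leq0}$ be the same sum taken over $i\leq0$.

\begin{maintheorem}\label{thmA}
Let $\fM\subset\fM_\cC$ be any open substack which contains $0$ and is closed under direct sums, for example $\fM=\fM_\cC$. Fix orientation data on $\fM$.
\begin{enumerate}
\item There is a natural isomorphism $\varphi_\fM\boxtimes\varphi_\fM[-\chi]\cong\gr_*\ev^!\varphi_\fM$. It is unital and associative if the orientation data are strong.
\item For all $F',F''\in\fM$ we have
\[
H^\bullet_c\bigl(\Ext^1(F'',F'),\varphi_\fM\bigr)\cong\varphi_\fM|_{F''}\otimes\varphi_\fM|_{F'}\,[\chi(F'',F')-2\chi_{\leq0}(F'',F')],
\]
where $\varphi_\fM$ is pulled back along the universal extension.
\item Suppose the orientation data are strong. Let $\fA,\fN\subset\fM$ be open substacks such that $\fA$ satisfies the hypotheses of \cite[Theorem A]{KPS}, $\fA\oplus\fN\subset\fN$, and $\ev\colon\gr^{-1}(\fA\times\fN)\to\fN$ is proper on each connected component. Then $\bigoplus_{\beta\in\pi_0(\fN)}H^\bullet(\fN_\beta,\varphi_\fM)$ is a module over the CoHA of $\fA$.
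\end{enumerate}
\end{maintheorem}

With the orientation data of \cite{JU}, part (2) applies to any two perfect complexes on a projective Calabi--Yau threefold. Part (3) shows that the CoHA of a quiver with potential, a local curve or a local surface acts on the DT cohomology of the stack of complexes concentrated in degrees $[-n,0]$, for every $n\leq\infty$ (Example \ref{ex:modules}). The map $\ev$ is not proper on $\fM_\cC$, and we do not claim a product on the cohomology of the whole stack.

\subsection*{Hyperbolic localization}

Theorem \ref{thmA} is a consequence of a statement about the attractor correspondence
\[
\Grad(\fX)=\Map(B\Gm,\fX)\xleftarrow{\ \gr\ }\Filt(\fX)=\Map([\bA^1/\Gm],\fX)\xrightarrow{\ \ev\ }\fX .
\]
Write $u\colon\Grad(\fX)\to\fX$ for the forgetful map, and $I$ for the virtual dimension of $\Filt(\fX)$, viewed as a locally constant function on $\Grad(\fX)$. Our main result is the following.

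\begin{maintheorem}\label{thmB}
Let $(\fX,\omega,o)$ be an oriented $(-1)$-shifted symplectic higher Artin stack such that $\Grad(\fX)$ and $\Filt(\fX)$ are higher Artin stacks. Then there is a natural isomorphism
\[
\zeta_\fX\colon\varphi_{\Grad(\fX),u^\star\omega,u^\star o}[I]\cong\gr_*\ev^!\varphi_{\fX,\omega,o}.
\]
It is unital, multiplicative and associative in the sense of Proposition \ref{prop:properties}.
\end{maintheorem}

When $\fX$ is $1$-Artin, quasi-separated and has affine stabilizers, this is the \defterm{integral isomorphism} of \cite[Theorem B]{KPS}, and our map agrees with theirs. Theorem \ref{thmB} also covers moduli of complexes, possibly with decorations, and quotients by algebraic groups that are not affine (Proposition \ref{prop:admissible}). The remaining hypothesis says that the correspondence exists within Artin stacks. It is not automatic (Example \ref{ex:tate}).

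The integral identity goes back to Kontsevich and Soibelman \cite{KS08,KS10}. Its motivic form was proved by L\^e \cite{Le}, and was extended to $(-1)$-shifted symplectic $1$-stacks by Bu \cite{Bu}. The statement for DT sheaves on algebraic spaces is due to Descombes \cite{Des}, who used Braden's theorem \cite{Bra} and who independently found the application to Hall algebras. We take that case as an input, in the form \cite[Theorem 7.9]{KPS}. Khan, Kinjo, Park and Safronov defined the DT sheaf on higher stacks \cite{KKPS}. Their solution of Joyce's conjecture, described in \cite{DHKSV}, attaches a morphism of DT sheaves to any oriented Lagrangian correspondence. The adjoint of such a morphism is not invertible in general, and we do not use that construction.

\subsection*{Weakly equivariant charts}

The proof in \cite{KPS} descends the isomorphism along smooth charts $[M/\Gm]\to\fX^{\mathrm{cl}}$. These are supplied by the theorem of Alper, Hall and Rydh \cite{AHR}, and this is where the three hypotheses enter. In our generality we only construct such charts formally, and we do not algebraize the map to $\fX$.

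Instead we use nested Artin approximation \cite{Pop} to show that the attractor correspondence, with its d-critical structure, is smooth-locally that of an algebraic $\Gm$-action (Theorem \ref{thm:charts}). The action is not required to preserve the map to $\fX$, so two such charts cannot be compared equivariantly. The second step is to prove that the local integral isomorphism does not depend on the action, but only on the correspondence (Proposition \ref{prop:rigid}). Orientations are controlled by restricting to curves (Lemma \ref{lem:curve}), which replaces the use of an equivariant Darboux theorem.

\begin{NaC}\
\begin{itemize}
\item We work over $\C$, and points are $\C$-points. From now on a (derived) \defterm{Artin stack} is a union of open substacks, each of which is locally of finite presentation and $n$-geometric for some $n$. We put $\Theta=[\bA^1/\Gm]$.
\item Sheaves are sheaves of $\Q$-vector spaces in the analytic topology. The six operations and perverse sheaves are extended to Artin stacks by smooth descent, as in \cite{KKPS}.
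\item Determinant lines are $\Z/2$-graded, with the conventions of \cite[\S2]{KPS}. It is shown there that $\det$ is multiplicative in fibre sequences, compatibly with $3\times3$ diagrams and with the isomorphism $\det(N^\vee[1])\cong\det N$.
\item A \defterm{germ} is the henselization of a scheme of finite type at a point. We pass freely between germs and pointed \'etale neighbourhoods representing them. The germ of a morphism of complexes of sheaves is its class in the colimit over analytic neighbourhoods.
\end{itemize}
\end{NaC}

\section{Donaldson--Thomas perverse sheaves on higher stacks}

Let $(\fX,\omega)$ be a $(-1)$-shifted symplectic derived Artin stack with classical truncation $X$. The DT sheaf of $\fX$ is obtained by smooth descent \cite{KKPS}. We go through the construction, because we need a fibrewise description of orientations.

\subsection{D-critical structures}

Let $U$ be a closed subscheme of a smooth scheme $V$, with ideal $J$. A closed $2$-form of degree $-1$ on $U$ is a section of Joyce's sheaf $\mathcal{S}^0_U\subset\cO_V/J^2$, and this identification commutes with pullback \cite[\S3.3]{KPS}. For a map $U\to X$ let $s_U$ be the pullback of $\omega$. A function $f$ on $V$ \defterm{represents} $s_U$ if $s_U=f+J^2$.

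\begin{lem}\label{lem:dcrit}
Suppose that $q\colon U\to X$ is smooth, that $T_pU=T_pV$, and that $f$ represents $s_U$. Then $U=\Crit(f)$ near $p$. In particular $s_U$ is a d-critical structure.
\end{lem}

\begin{proof}
Contraction with $s_U$ at $p$ is the composite
\[
T_pU\to H^0(\bT_{\fX,q(p)})\cong H^{-1}(\bL_{\fX,q(p)})\to H^{-1}(\bL_{U,p})=J/\fm_pJ.
\]
Both arrows are surjective, since $\bL_{U/X}$ has Tor-amplitude $\geq0$ and $\bL_{X/\fX}$ lies in degrees $\leq-2$. On the other hand, $s_U$ is pulled back from the derived critical locus of $f$, so the image of the contraction lies in the span of the partial derivatives of $f$. By Nakayama's lemma they generate $J$ near $p$.
\end{proof}

The same conclusion holds for a minimal embedding of any d-critical scheme \cite[Proposition 2.7]{Joy}.

\subsection{A continuity criterion}

A \defterm{dual pair} on a scheme consists of perfect complexes $A,A'$ and an isomorphism $b\colon(A')^\vee[1]\cong A$. At a point $p$, the map $b$ identifies $\tau^{\leq-1}(A_p)$ with $\tau^{\geq0}(A'_p)^\vee[1]$. This gives
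\[
\kappa_p\colon\det A_p\cong\det\tau^{\geq0}(A'_p)\otimes\det\tau^{\geq0}(A_p).
\]

On a smooth curve, a perfect complex $A$ has a unique filtration whose graded pieces are, in order, a complex of Tor-amplitude $\leq-1$, a torsion sheaf $T(A)$ in degree $0$, and a complex $B(A)$ of Tor-amplitude $\geq0$. Here $T(A)$ is the torsion subsheaf of $H^0(A)$. The functor $(-)^\vee[1]$ exchanges the first and last of these classes and preserves the middle one. For a dual pair, $b$ therefore induces
\begin{equation}\label{eq:threestep}
\bar b\colon T(A')^\vee[1]\cong T(A),\qquad \det A\cong\det B(A')\otimes\det T(A)\otimes\det B(A).
\end{equation}
Note that $\bar b$ is the image of $b$ in the sheaf $H^{-1}(\tau^{\geq0}A\otimes\tau^{\geq0}A')=\mathrm{Tor}_1(T(A),T(A'))$.

\begin{lem}\label{lem:curve}
Let $(A_i,A'_i,b_i)$, $i=1,2$, be dual pairs on a reduced scheme $S$ of finite type. Suppose given fibre sequences
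\[
\tau^{\geq0}A_1\to\tau^{\geq0}A_2\to N,\qquad\tau^{\geq0}A'_1\to\tau^{\geq0}A'_2\to N'
\]
with $N,N'$ perfect of Tor-amplitude $\geq0$. After pullback to a smooth curve they induce isomorphisms $T(A_1)\cong T(A_2)$ and $T(A_1')\cong T(A_2')$. Assume that these carry $\bar b_1$ to $\bar b_2$ for every curve. Then the isomorphism
\begin{equation}\label{eq:pointwise}
\det A_{1,p}\otimes\det N'_p\otimes\det N_p\cong\det A_{2,p}
\end{equation}
defined by the maps $\kappa_p$ depends continuously on $p\in S(\C)$.
\end{lem}

\begin{proof}
First work on a smooth curve. The sequence $0\to H^0(A_1)\to H^0(A_2)\to H^0(N)$ is exact and $H^0(N)$ is torsion-free. Hence $T(A_1)\cong T(A_2)$, and there is a fibre sequence $B(A_1)\to B(A_2)\to N$. The same holds with primes.

The complex $\tau^{\geq0}(A_{i,p})$ is an extension of $B(A_i)_p$ by $H^0(T(A_i)_p)$. In terms of \eqref{eq:threestep}, the map $\kappa_p$ is the identity on the two outer factors, tensored with the map $\kappa_p$ of the dual pair $(T(A_i),T(A_i'),\bar b_i)$. By assumption this last pair does not depend on $i$. So \eqref{eq:pointwise} is the fibre of the algebraic isomorphism given by the two fibre sequences of $B$'s.

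Now trivialize the line bundles locally on $S$, so that \eqref{eq:pointwise} becomes a function. It is regular on each stratum of a stratification on which all the cohomology sheaves are locally free. Its graph is therefore constructible in $S\times\mathbb{P}^1$, and it is closed by the case of curves. The graph is then proper and bijective over $S$, so the function is continuous.
\end{proof}

\subsection{Orientations and the DT sheaf}\label{ssec:ori}

An orientation $o$ of $\fX$ is a graded line bundle $\cL$ on $X^{\red}$ with an isomorphism $\cL^{\otimes2}\cong\det\bL_\fX$. For a d-critical scheme $U$ one uses the virtual canonical bundle $K_U$ instead. On a critical chart $U=\Crit(f)\subset V$ this is the determinant of the Hessian complex $\bL_f=[T_V\to\Omega_V]|_U$, and it has a canonical square root $o_f^{\can}$ with line bundle $K_V$ \cite[\S3.6]{KPS}. Algebraic and continuous square roots form equivalent groupoids, by the comparison theorem for cohomology with coefficients in $\mu_2$. We do not distinguish them.

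For a point $p$ of $\fX$ or $U$, let $D_p$ be the determinant of $\tau^{\geq0}$ of the cotangent complex at $p$. The \defterm{fibre} of $o$ at $p$ is the graded line
\[
o_p=\cL_p\otimes D_p^{-1},
\]
with the trivialization of its square given by $\kappa_p$. An isomorphism of orientations is determined by its effect on fibres.

Let $q\colon U\to X$ be smooth. On a critical chart, apply Lemma \ref{lem:curve} to $A_1=A_1'=q^*\bL_\fX$, $A_2=A_2'=\bL_f$ and $N=N'=\bL_{U/X}$. Its hypothesis holds because both $\bar b_i$ are the image of the $2$-form underlying $s_U$. We conclude that $q^*\cL\otimes\det\bL_{U/X}$ underlies an orientation $q^\star o$ of $U$ with
\begin{equation}\label{eq:fibrepull}
(q^\star o)_p=o_{q(p)}.
\end{equation}
For $1$-Artin stacks this is the pullback orientation of \cite[\S\S3.5--3.6]{KPS}, which is characterized by the same formula.

We use the following facts about the DT sheaf $\varphi_U$ of an oriented d-critical scheme \cite[\S4.2]{KPS}.
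\begin{itemize}
\item On a critical chart for which $\dim V$ has the parity of $\cL$, we have $\varphi_U\cong\varphi_f(\Q_V[\dim V])\otimes_{\Z/2}Q_f$, where $Q_f$ is the torsor of local isomorphisms $o_f^{\can}\cong o$.
\item For a smooth map $h\colon U'\to U$ there are isomorphisms $\vartheta_h\colon h^*\varphi_U[\dim h]\cong\varphi_{U'}$, compatible with composition. Whenever $h$ extends to a smooth map of critical charts, $\vartheta_h$ is smooth base change for vanishing cycles, tensored with the natural identification of canonical orientations.
\end{itemize}
By descent there is a perverse sheaf $\varphi_\fX$ on $X$ with compatible isomorphisms $\vartheta_q\colon q^*\varphi_\fX[\dim q]\cong\varphi_U$. The Thom--Sebastiani isomorphism and Verdier self-duality descend in the same way.

\section{Stacks of graded and filtered points}

In this section we give examples of stacks to which Theorem \ref{thmB} applies, and we rewrite the right-hand side of the theorem in a local form.

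\subsection{Admissible stacks}

\begin{defin}
An Artin stack $Y$ is \defterm{admissible} if the classical mapping stacks $\Grad(Y)$ and $\Filt(Y)$ are Artin. A derived Artin stack is admissible if its classical truncation is.
\end{defin}

By \cite[Theorem C.0.9]{TV08}, this is equivalent to the derived mapping stacks being Artin.

\begin{prop}\label{prop:admissible}
The following stacks are admissible.
\begin{enumerate}
\item Quasi-separated $1$-Artin stacks with affine stabilizers, and $\fM_\cC$ for $\cC$ of finite type.
\item Fibre products of admissible stacks.
\item A stack $Y'$ over an admissible stack $Y$, if its base change to every affine scheme of finite type is quasi-separated and $1$-Artin with affine stabilizers. This includes open substacks.
\item Quotients $[Z/G]$ of a quasi-separated algebraic space by an arbitrary algebraic group.
\end{enumerate}
\end{prop}

\begin{proof}
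Part (1) is \cite[Proposition 1.1.2]{HL} and \cite[Proposition 8.26]{KPS}. Part (2) holds because mapping stacks commute with limits.

Let $T$ be $B\Gm$ or $\Theta$. For (3), take $S\to\Map(T,Y)$ with $S$ affine of finite type, and put $P=Y'\times_Y(T\times S)$. The fibre of $\Map(T,Y')$ over $S$ is $S\times_{\Map(T,T\times S)}\Map(T,P)$, which is $1$-Artin by (1).

For (4) it suffices by (3) to treat $BG$. Let $H\subset G$ be the largest connected affine subgroup. The map $\Map(T,BH)\to\Map(T,BG)$ is relatively Artin by the preceding argument. It is smooth, since $T$ has no higher quasi-coherent cohomology. It remains to see that it is surjective. For $T=B\Gm$ this holds because every cocharacter lands in $H$. For $T=\Theta$ we must find an equivariant section of a smooth separated $\Gm$-space over $\bA^1$ through a given fixed point. Take an equivariant affine \'etale neighbourhood of that point \cite[Theorem 4.1]{AHR}, and cut it by homogeneous functions down to a curve which is \'etale over $\bA^1$ there. The component through the fixed point is a section.
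\end{proof}

\begin{ex}\label{ex:tate}
We adapt a standard example; compare \cite{HR}. Let $G\to C$ be a smooth separated commutative group scheme over a smooth curve, with fibre $\Gm$ at $0$ and elliptic fibres elsewhere. The stack $\fX=T^*[-1]B_CG$ is canonically oriented. Its truncation $X=B_CG$ is smooth of dimension $0$, and $\varphi_\fX=\Q_X$.

All weights at graded points vanish, so $\Grad(X)\to X$ is formally \'etale. The locus where the cocharacter is nontrivial on $\mu_2$ is open and nonempty, and it lies over $0$. Since \'etale maps are open, $\Grad(X)$ is not Artin. Passing to the reduced substack $B\Gm$ through such a point does not help: the $!$-restriction of $\varphi_\fX$ to it is $\Q[-2]$, which is not perverse although $I=0$.
\end{ex}

\subsection{Localizing orientations}\label{ssec:locori}

From now on $\fX$ is admissible and oriented. Put $X^0=\Grad(X)$ and $X^+=\Filt(X)$, and let $\sigma\colon X^0\to X^+$ be the canonical section of $\gr$. The complex $E=u^*\bL_\fX$ splits by the sign of the weights as $E^-\oplus E^0\oplus E^+$, and
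\begin{equation}\label{eq:cot}
\bL_{\Grad(\fX)}=E^0,\qquad\sigma^*\bL_{\Filt(\fX)}=E^-\oplus E^0,\qquad I=\rank E^-.
\end{equation}
The form $u^\star\omega$ is symplectic and the attractor correspondence is Lagrangian. These facts are \cite[Proposition 5.11, Corollaries 5.15 and 5.19]{KPS}, which allow higher stacks.

The localized orientation $u^\star o$ has line bundle $u^*\cL\otimes(\det E^+)^{-1}$. At a graded point $\xi$, the map $\kappa_\xi$ of the dual pair $(E^+,E^-)$ gives $D_{u(\xi)}=D_\xi\otimes\det E^+_\xi$. Hence
\begin{equation}\label{eq:fibreloc}
(u^\star o)_\xi=o_{u(\xi)}.
\end{equation}
This respects the trivializations of the squares, by the computation for higher stacks in \cite[\S6.4]{KPS}. On the fixed locus of an equivariant d-critical scheme the localized orientation $o^\mu$ is defined in the same way from $\bL_f$, and \eqref{eq:fibreloc} holds for it too.

Call an isomorphism of orientations \defterm{tautological} if it is the identity on fibres under \eqref{eq:fibrepull}, \eqref{eq:fibreloc} and the analogous identification for products. The isomorphisms of \cite{KPS} which commute smooth pullback, localization and products with one another are tautological. So is the isomorphism exchanging two localizations, over the matching locus. This is the content of the compatibilities with $\kappa_x$ and $\kappa_x^{\mathrm{Ind}}$ in \cite[\S\S3.5, 6.3, 6.4]{KPS}. Any diagram of tautological isomorphisms commutes.

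\subsection{The contraction lemma}

The following version of the contraction principle needs no finiteness assumption on $\gr$. We write $\Grad^n(X)=\Map(B\Gm^n,X)$ and $\Filt^n(X)=\Map(\Theta^n,X)$.

\begin{lem}\label{lem:contraction}
Let $Z\subset\Grad^n(X)$ be open, with preimage $Z^+\subset\Filt^n(X)$, and suppose both are Artin. Then the natural map $\gr_*F\to\sigma^*F$ is invertible for every complex of sheaves $F$ on $Z^+$.
\end{lem}

\begin{proof}
The monoid $\Theta$ acts diagonally on $\Theta^n$, hence on $Z^+$. Let $a\colon\bA^1\times Z^+\to Z^+$ be the resulting map. It is the identity at $1$ and $\sigma\circ\gr$ at $0$. The complex $a^*F$ is equivariant for the scaling of $\bA^1$. So $\pr_*a^*F\to a^*F|_0$ is invertible by \cite[Proposition 3.7.5]{KaSch}, applied on smooth charts of $Z^+$. Restricting to $1$ gives a natural map $\epsilon_F\colon\gr^*\sigma^*F\to F$.

The maps $\gr\circ a$ and $a\circ(\id\times\sigma)$ are constant along $\bA^1$. Therefore $\epsilon_{\gr^*G}$ and $\sigma^*\epsilon_F$ are invertible for all $G$ and $F$. Consider $\sigma^*\colon\Hom(\gr^*G,F)\to\Hom(G,\sigma^*F)$. It is injective because $k\circ\epsilon_{\gr^*G}=\epsilon_F\circ\gr^*\sigma^*k$. It is surjective because $\sigma^*(\epsilon_F\circ\gr^*l)=\sigma^*\epsilon_F\circ l$.
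\end{proof}

\section{Weakly equivariant charts}

This section shows that the attractor correspondence of $X$ is smooth-locally that of a $\Gm$-action on a critical locus.

\subsection{Split correspondences}

A \defterm{split correspondence} $Y^\bullet$ is a diagram $Y^0\xleftarrow{\pi}Y^+\xrightarrow{e}Y$ together with a section $\sigma$ of $\pi$. Examples are the attractor correspondence $X^\bullet$, and the correspondence $M^\bullet$ formed by the fixed and attracting loci of an affine $\Gm$-scheme $M$.

A morphism $q^\bullet\colon U^\bullet\to Y^\bullet$ is \defterm{smooth} if the three maps
\[
U^0\to Y^0,\qquad U^+\to U^0\times_{Y^0}Y^+,\qquad U\to Y
\]
are smooth. When $U^\bullet$ consists of germs, we call it \defterm{minimal} if in addition these maps are bijective on $H^0$ of the tangent complexes.

\begin{lem}\label{lem:germs}
Let $Y$ be an Artin stack and $Y^\bullet$ a split correspondence of Artin stacks.
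\begin{enumerate}
\item Let $P\to Y$ be a smooth germ, and $R$ a noetherian henselian local ring with residue field $\C$. Given $\Spec R\to Y$, any pointed lift $\Spec R/J\to P$ extends to $\Spec R$.
\item Every point of $Y^0$ has a minimal smooth germ $U^\bullet\to Y^\bullet$. The minimal germs $U^0$ and $U$ may be prescribed.
\item Let $U_1^\bullet,U_2^\bullet$ be smooth germs over $Y^\bullet$ in which $\sigma$ and $e$ are closed immersions. Suppose corresponding terms have the same embedding dimension. Then any isomorphism between the images of the base points in $Y^0$ extends to an isomorphism $U_1^\bullet\cong U_2^\bullet$ over $Y^\bullet$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We must extend a section of a smooth Artin stack over $R$ from $R/J$ to $R$. As $R/J$ is strictly henselian, the section lifts to a smooth atlas. There Hensel's lemma applies.

(2) Given a smooth germ $P\to Y$, cut it by functions whose differentials restrict to a basis of the dual of $\ker(T_pP\to H^0(\bT_Y))$. These differentials are independent in $H^0(\bL_{P/Y,p})$, so the result is still smooth over $Y$, and it is minimal. In this way choose $U^0\to Y^0$, then $U^+\to U^0\times_{Y^0}Y^+$, and $U\to Y$. Part (1) provides $\sigma$ and $e$.

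(3) Let $S_1,S_2$ be smooth germs over an Artin stack $Y'$, of equal embedding dimension, and let $C$ be a common closed subgerm over $Y'$. We claim that $S_1\cong S_2$ over $Y'$ and under $C$. Lift $C\to S_1\times_{Y'}S_2$ to a smooth germ $P$ over this fibre product. The maps $P\to S_i$ are smooth of the same relative dimension $r$, and their relative tangent spaces meet $TC$ in zero. Choose a common complement to these two spaces which contains $TC$. Then choose $r$ functions vanishing on $C$ whose differentials cut out this complement. Their zero locus is \'etale over both $S_i$, which proves the claim.

Apply the claim three times: over $Y^0$ with $C$ the base point, over $U^0\times_{Y^0}Y^+$ with $C=U^0$, and over $Y$ with $C=U^+$.
\end{proof}

\subsection{The formal action}

The first step of the next proof is Rim's equivariant version \cite{Rim} of Schlessinger's construction of a hull.

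\begin{prop}\label{prop:formal}
Let $U^\bullet\to X^\bullet$ be a minimal smooth germ at $\xi$. There are compatible $\Gm$-actions on the infinitesimal neighbourhoods of the closed point of $U$ which preserve $s_U$, and whose formal attractor correspondence is the completion of $U^\bullet$.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $W$ be the representation $H^0(\bT_{\fX,u(\xi)})$, and $(P,\fm)$ its completed local ring at $0$. We construct homogeneous ideals $J_1\supset J_2\supset\cdots$ and compatible maps $\rho_n\colon[M_n/\Gm]\to X$ extending $\xi$, where $M_n=\Spec P/J_n$.

Take $J_1=\fm^2$, with $\rho_1$ classified by the identity of $W$. The obstruction to extending $\rho_n$ over $P/\fm J_n$ is an equivariant map $H^{-1}(\bL_{\fX,u(\xi)})\to J_n/\fm J_n$. Define $J_{n+1}/\fm J_n$ to be its image, and choose an extension $\rho_{n+1}$. The same map is the obstruction to a non-equivariant extension. So $J_{n+1}$ is the smallest ideal between $\fm J_n$ and $J_n$ over which $M_n\to X$ extends.

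Lift the maps $M_n\to X$ compatibly to $U$. By minimality we may write $\widehat\cO_U=P/J$ with $J\subset J_n$ for all $n$. The preceding paragraph gives $J_{n+1}\subset J+\fm J_n$, and induction gives $J_n=J+\fm^{n+1}$. Thus the $M_n$ are the infinitesimal neighbourhoods in $U$, and their union $\widehat M$ is formally smooth over $X$.

\emph{Step 2.} The maps $\rho_n$ induce compatible morphisms $M_n^\bullet\to X^\bullet$. We claim that $\widehat M^0\to X^0$ and $\widehat M^+\to X^+$ are formally smooth.

Let $T$ be $B\Gm$ or $\Theta$. A lifting problem along a small extension $R'\to R$ of Artin local rings asks us to extend a map $T\times\Spec R\to[M_n/\Gm]$ to $T\times\Spec R'$, over $X\times B\Gm$. Its obstruction lies in the part of weight $0$, respectively of weight $\geq0$, of $H^1(\bT_{M_n/X,0})$. Since $U\to X$ is smooth, we have an injection
\[
H^{-1}(\bL_{M_n/X,0})\hookrightarrow H^{-1}(\bL_{M_n/U,0})=\fm_U^{n+1}/\fm_U^{n+2}.
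\]
The transition maps on the right are zero. So the obstruction vanishes once $n$ is replaced by $n+1$, which proves the claim. By \eqref{eq:cot}, both maps are also bijective on tangent spaces.

\emph{Step 3.} For a complete noetherian local ring $R$ and an Artin stack $Y$, one has $Y(R)=\lim Y(R/\fm^n)$ \cite[Theorem 7.5.1]{Lur}. We may therefore regard the terms of $\widehat M^\bullet$ as spectra of complete local rings. Using Lemma \ref{lem:germs}(1), lift $\widehat M^0$ to $U^0$. Next lift $\widehat M^+$ to $U^+$, over $U^0\times_{X^0}X^+$ and under $\widehat M^0$. Finally lift $\widehat M$ to $U$, under $\widehat M^+$. This gives a morphism $\widehat M^\bullet\to\widehat U^\bullet$ over $X^\bullet$.

Each of its terms is bijective on tangent spaces. By formal smoothness each term also admits a map in the opposite direction with this property. A surjective endomorphism of a noetherian ring is invertible, so the morphism is an isomorphism. The action preserves $s_U$ because the maps $M_n\to X$ are invariant.
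\end{proof}

\subsection{Adapted critical charts}

Let $V$ be the germ at $0$ of an affine space with three groups of coordinates $(x,y,z)$. It underlies a split correspondence $V^\bullet$ with
\[
V^+=\{z=0\},\qquad V^0=\{y=z=0\},\qquad\pi(x,y)=x.
\]

\begin{defin}
Let $U^\bullet$ be a split correspondence of germs, with a d-critical structure $s_U$ on $U$. An \defterm{adapted embedding} is a morphism $U^\bullet\to V^\bullet$ such that $U\to V$ is a closed immersion with $TU=TV$, and such that $U^+=U\cap V^+$ and $U^0=U\cap V^0$ as schemes. An \defterm{adapted critical chart} is an adapted embedding together with a function $f$ representing $s_U$, such that $f|_{V^+}=f^0\circ\pi$ for $f^0=f|_{V^0}$.
\end{defin}

No group action appears in this definition.

\begin{lem}\label{lem:adapted}\
\begin{enumerate}
\item Two adapted embeddings differ by an automorphism of $V^\bullet$. The same holds for adapted embeddings of the completions.
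\item A minimal smooth germ $U^\bullet\to X^\bullet$ has an adapted critical chart. The minimal embedding $U^0\subset V^0$ and the function $f^0$ representing $s_{U^0}$ may be prescribed.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Regard $U^\bullet$ as lying in $V^\bullet$ through the first embedding, and let $(x',y',z')$ be the components of the second. Recall that functions on two closed subschemes of $V$ which agree on the intersection have a common extension to $V$. Extend $z'$ so that it vanishes on $V^+$, and $y'$ so that it vanishes on $V^0$. Extend $x'|_{U^0}$ to $V^0$ and pull it back to $V^+$. The result agrees with $x'$ on $U\cap V^+$, so the two extend together to $V$. The map so obtained respects $V^\bullet$ and is invertible on tangent spaces.

(2) By Proposition \ref{prop:formal} and Nakayama's lemma, the ideal of $U^+$ in $U$ is generated by functions $z$ with independent differentials. Likewise the ideal of $U^0$ in $U^+$ is generated by such functions $y$. Pull back the coordinates $x$ of $V^0$ to $U^+$, and extend $x$ and $y$ to $U$. This defines an adapted embedding.

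Let $J$ be its ideal and let $f$ represent $s_U$. The Lagrangian structure gives $e^\star s_U=\pi^\star s_{U^0}$, so $f|_{V^+}-f^0\circ\pi$ lies in $J^2\cO_{V^+}$. Lift this difference to $J^2$ and subtract it from $f$.
\end{proof}

\subsection{Approximation}

\begin{defin}
A \defterm{weakly equivariant chart} of $X$ consists of the following data.
\begin{itemize}
\item The critical locus $M$ of an invariant function on a smooth affine $\Gm$-scheme, with its d-critical structure $s_M$. The function is assumed to vanish on $M^{\red}$.
\item A split correspondence $U^\bullet$ of schemes, with a termwise \'etale morphism $U^\bullet\to M^\bullet$ and a smooth morphism $q^\bullet\colon U^\bullet\to X^\bullet$, such that $s_U=s_M|_U$.
\end{itemize}
\end{defin}

A smooth map $[M/\Gm]\to X$ gives such a chart with $U^\bullet=M^\bullet$. Multiplying $M^\bullet$ and $U^\bullet$ by $W^\bullet$, for a representation $W$, turns a chart into another chart.

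To construct charts we use Popescu's nested approximation theorem \cite{Pop}, as stated in \cite[Theorem 1.2]{CPR}:
\begin{quote}
\emph{Let $G(t,Y)$ be a vector of algebraic power series. Let $\widehat Y(t)$ be a formal solution of $G=0$ with $\widehat Y(0)=0$ and $\widehat Y_j\in\C[[t_1,\dots,t_{n_j}]]$ for each $j$. Then for every $c$ there is a solution in algebraic power series, with $Y_j$ depending only on $t_1,\dots,t_{n_j}$, which agrees with $\widehat Y$ modulo $(t)^c$.}
\end{quote}
Approximation was used to algebraize formal reductive actions on singularities by Hauser and M\"uller \cite{HM}. Here we must also keep the correspondence and the d-critical structure fixed.

\begin{thm}\label{thm:charts}
Every minimal smooth germ $U^\bullet\to X^\bullet$ is the germ of a weakly equivariant chart. In particular, the maps $U^0\to X^0$ of such charts cover $X^0$.
\end{thm}

\begin{proof}
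Choose an adapted critical chart $(V^\bullet,g)$. By Lemma \ref{lem:dcrit} we have $U=\Crit(g)$. Homogeneous coordinates for the action of Proposition \ref{prop:formal} give a second adapted embedding of $\widehat U^\bullet$. It is equivariant for a diagonal action on the ambient affine space whose attractor correspondence is $V^\bullet$.

By Lemma \ref{lem:adapted}(1) there is thus a formal automorphism $\hat h$ of $V^\bullet$ such that $\hat h^{-1}(\widehat U)$ is invariant. Like any automorphism of $V^\bullet$, it has the form
\begin{equation}\label{eq:h}
h=\bigl(a(x)+\alpha z,\ \beta y+\gamma z,\ \delta z\bigr),
\end{equation}
where $\alpha,\beta,\gamma,\delta$ are matrices of power series in all the variables.

Let $J$ be the ideal generated by the series $(\partial_ig)\circ\hat h$. Since the action preserves $s_U$, the series $g\circ\hat h$ is invariant modulo $(J+\fm^n)^2$ for every $n$. So it is congruent modulo $J^2$ to its part $\hat f$ of weight zero. Let $m_1,\dots,m_r$ be nonconstant monomials in $y,z$ which generate the monoid of invariant monomials in these variables. We may write $\hat f=\widehat F(x,m_1,\dots,m_r)$.

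Introduce variables $w_1,\dots,w_r$. We have found a formal solution of
\[
F=g(h)+\sum_{i,j}\Gamma_{ij}\,(\partial_ig)(h)\,(\partial_jg)(h)+\sum_k(w_k-m_k)H_k,
\]
with $h$ as in \eqref{eq:h}. In this solution $a$ depends only on $x$ and $F$ depends only on $(x,w)$. The other unknowns $\alpha,\beta,\gamma,\delta,\Gamma,H$ may depend on $(x,w,y,z)$. These constraints are nested. After subtracting the constant terms of the unknowns, Popescu's theorem gives an algebraic solution with the same constraints and the same terms of degree $\leq1$.

Substitute $w_k=m_k$. Then $h$ is an automorphism of the germ $V^\bullet$, because it has the form \eqref{eq:h} and the same linear part as $\hat h$. The function $f=F(x,m)$ represents $h^\star s_U$ on $h^{-1}(U)$. By Lemma \ref{lem:dcrit}, $h^{-1}(U)=\Crit(f)$.

The series $F$ is regular on an affine \'etale neighbourhood of the origin in the $(x,w)$-space. Pull this neighbourhood back along the invariant map $(x,m)$. We obtain a smooth affine $\Gm$-scheme with germ $V$, on which $f$ is regular and invariant. Remove the nonzero critical fibres of $f$ and put $M=\Crit(f)$. Then $h$ identifies the germ of $(M^\bullet,s_M)$ with $(U^\bullet,s_U)$.

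Finally we spread out. Given pointed \'etale neighbourhoods $N^0,N^+,N$ in $M^0,M^+,M$, put $P=N^+\times_MN$. The schemes
\[
U^0=N^0\times_{M^+}P,\qquad U^+=U^0\times_{M^0}P,\qquad U=N
\]
form a split correspondence refining them. Since $X^\bullet$ is locally of finite type, the smooth morphism from the germ extends to one of these correspondences.
\end{proof}

\section{Proof of the main theorem}

In \S\ref{ssec:rigid} we attach a morphism of DT sheaves to an adapted critical chart and show that it is independent of the chart. In \S\ref{ssec:glue} we use this to glue the isomorphisms coming from weakly equivariant charts. The properties of the result are proved in \S\ref{ssec:properties}.

\subsection{Rigidity}\label{ssec:rigid}

For a function $f$ on a smooth scheme $V$, let $\Phi_f=\varphi_f(\Q_V[2\dim V])$ be the vanishing cycles of the dualizing complex, extended by zero to $V$. A map $h\colon V'\to V$ of smooth schemes gives an exchange morphism \cite[\S4.1]{KPS}
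\[
\Ex_h\colon\Phi_{f\circ h}\to h^!\Phi_f.
\]
These morphisms are compatible with composition. For smooth $h$ they are the smooth base change isomorphisms.

Consider a split correspondence $U^\bullet$ of germs at $p$, with a d-critical structure $s_U$ whose restriction to $U^0$ is d-critical. Fix orientations $o$ of $U$ and $o^0$ of $U^0$, and an identification of fibres $o_p=o^0_p$. Let $(V^\bullet,f)$ be an adapted critical chart. By minimality, $U=\Crit(f)$ and $U^0=\Crit(f^0)$.

If $o_p$ is even, put $\ell=\C$. If it is odd, add a coordinate $v$ to all three terms of $V^\bullet$, add $v^2$ to $f$, and put $\ell=\C\,dv$. The variable $v$ is carried along unchanged below, and we omit it from the notation. In both cases the two critical charts have the required parity, and $\ell$ is the fibre at $p$ of both canonical orientations.

An isomorphism of fibres $\ell\cong o_p=o^0_p$ trivializes $Q_f$ and $Q_{f^0}$ near $p$. It thus identifies $\Phi_f$ and $\Phi_{f^0}$ with shifts of $\varphi_U$ and $\varphi_{U^0}$. Define
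\[
\lambda_f=\Ex_e\circ\Ex_\pi^{-1}\colon\pi^!\Phi_{f^0}\to e^!\Phi_f.
\]
Let $d^+$ and $d^-$ be the numbers of coordinates $y$ and $z$. Applying $\sigma^*$ and shifting, we obtain a germ of a morphism
\[
\zeta_f\colon\varphi_{U^0}[d^+-d^-]\to\sigma^*e^!\varphi_U.
\]
The other choice of $\ell\cong o_p$ changes both trivializations by a sign, and so gives the same germ.

\begin{prop}\label{prop:rigid}
The germ $\zeta_f$ does not depend on the adapted critical chart.
\end{prop}

\begin{proof}
As in \cite[\S3]{BBDJS}, we use a one-parameter family. By Lemma \ref{lem:adapted}(1) it suffices to compare two functions $f_0,f_1$ for the same adapted embedding. If $J$ is its ideal, then $f_1-f_0\in J^2$. Put $f_t=(1-t)f_0+tf_1$, and let $F$ be the resulting function on $V\times\bA^1$.

The conditions on the function in an adapted critical chart are affine-linear, so each $(V^\bullet,f_t)$ is adapted. Likewise $(V^\bullet\times\bA^1,F)$ is an adapted critical chart for $U^\bullet\times\bA^1$ at every point $(p,t)$. Give $U\times\bA^1$ and $U^0\times\bA^1$ the pullback orientations. A single choice of $\ell\cong o_p$ trivializes $Q_F$ and $Q_{F^0}$ along $\{p\}\times\bA^1$. Together with $\vartheta_{\pr}$, this gives
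\[
\Phi_{f_t}\cong\varphi_U[\dim V],\qquad\Phi_F\cong\pr^!\varphi_U[\dim V]
\]
near $p$ and near $\{p\}\times\bA^1$ respectively. The same holds on $V^0$.

Let $i_c\colon V\to V\times\bA^1$ be the inclusion at $t=c$. We claim that $\Ex_{i_c}\colon\Phi_{f_c}\to i_c^!\Phi_F$ is the identity near $p$ under these identifications. Let $\nabla$ be the gradient of $f_c$, whose entries generate $J$. Write
\[
F=f_c+(t-c)\nabla^{\mathsf T}\Gamma\nabla,\qquad f_c(r+\eta)=f_c(r)+\nabla(r)^{\mathsf T}\eta+\eta^{\mathsf T}G(r,\eta)\eta,
\]
with matrices $\Gamma,G$ of algebraic power series. By the implicit function theorem, the matrix equation
\[
B+B^{\mathsf T}G(r,B\nabla)B=(t-c)\Gamma
\]
has a solution $B(r,t)$ on the germ at $(p,c)$ which vanishes for $t=c$. This is the device behind Tougeron's implicit function theorem. The map $h(r,t)=r+B\nabla$ satisfies
\[
f_c\circ h=F,\qquad h\circ i_c=\id,\qquad h|_{U\times\bA^1}=\pr.
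\]
So $h$ is a smooth map of critical charts extending $\pr$. Its differential at $(p,c)$ is the projection, so it respects our trivializations of $Q_F$ and $Q_{f_c}$. By the description of $\vartheta_{\pr}$ in \S\ref{ssec:ori}, the map $\Ex_h$ is the identity under our identifications. The claim follows, since $i_c^!\Ex_h\circ\Ex_{i_c}=\id$. The same argument proves the claim on $V^0$. We do not need $h$ to preserve $V^+$.

By the claim and the compatibility of exchange morphisms with composition, $i_c^!\lambda_F=\lambda_{f_c}$ near $p$ for every $c$. Choose a disc $\Delta\supset[0,1]$ and a neighbourhood $\Omega$ of $p$ in $V^+$ such that $\lambda_F$ is defined on $\Omega\times\Delta$. Its source and target are pulled back from $\Omega$, and pullback along $\Omega\times\Delta\to\Omega$ is fully faithful. Hence $\lambda_F$ is itself pulled back from $\Omega$, and $\lambda_{f_0}=\lambda_{f_1}$ near $p$.
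\end{proof}

\subsection{Gluing}\label{ssec:glue}

Fix a weakly equivariant chart. On $S=(U^0)^{\red}$ there are two graded complexes: the pullback $E_1$ of $E$, and the pullback $E_2$ of the Hessian complex of $M$. Using $E_2$ we can localize $q^\star o$ to an orientation $(q^\star o)^\mu$ of $U^0$. Put
\[
N^+=\fib(\bL_{U/X}\to\bL_{U^+/X^+})|_S,\qquad N^-=\fib(\bL_{U^+/X^+}\to\bL_{U^0/X^0})|_S.
\]
Both are perfect of Tor-amplitude $\geq0$.

\begin{lem}\label{lem:orichart}
There is a tautological isomorphism $q^{0\star}u^\star o\cong(q^\star o)^\mu$. Moreover,
\[
\rank E_2^-=I+\rank N^--\rank N^+.
\]
\end{lem}

\begin{proof}
Restrict the cotangent complexes of $X^\bullet$ and of $U^\bullet$ to $S$ and apply $\tau^{\geq0}$. For $i=1$ and $i=2$ respectively, we obtain the truncation of the diagram
\[
E_i\to E_i^-\oplus E_i^0\leftrightarrows E_i^0.
\]
The map $\tau^{\geq0}E_1\to\tau^{\geq0}E_2$ need not preserve the gradings. But it is part of a map between these diagrams, so it preserves the filtrations $E_i^+\subset E_i^+\oplus E_i^0\subset E_i$. It therefore induces maps $\tau^{\geq0}E_1^\pm\to\tau^{\geq0}E_2^\pm$, with cofibres $N^\pm$. The formula for the rank follows from
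\[
\rank E_i^-=\rank\tau^{\geq0}(E_{i,p}^-)-\rank\tau^{\geq0}(E_{i,p}^+).
\]

On a smooth curve, the isomorphism $T(E_1)\cong T(E_2)$ preserves the filtrations, and it preserves $\bar b$ by \S\ref{ssec:ori}. So it preserves the induced duality between the subsheaf $T(E_i^+)$ and the quotient $T(E_i^-)$. Lemma \ref{lem:curve}, applied to the dual pairs $(E_i^+,E_i^-)$, gives a continuous isomorphism
\[
\det E_1^+\otimes\det N^-\otimes\det N^+\cong\det E_2^+.
\]
Combine it with $\det\bL_{U/X}|_S\cong\det N^+\otimes\det N^-\otimes\det\bL_{U^0/X^0}$. We obtain a continuous isomorphism between the line bundles of the two orientations. By the compatibility of determinants with $3\times3$ diagrams, it is the identity of $o_{q(p)}$ on the fibre at each $p$. In particular it is an isomorphism of orientations.
\end{proof}

We now recall the theorem of Descombes, in the form \cite[Theorem 7.9]{KPS}. For an orientation $o_M$ of $M$ it provides a natural isomorphism
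\begin{equation}\label{eq:descombes}
\varphi_{M^0,o_M^\mu}[\rank E_2^-]\cong\pi_*e^!\varphi_{M,o_M}\cong\sigma^*e^!\varphi_{M,o_M}.
\end{equation}
This isomorphism commutes with smooth equivariant pullback and with the Thom--Sebastiani isomorphism \cite[Propositions 7.10 and 7.12]{KPS}.

The scheme $M$ has orientations of either parity, so $q^\star o$ is locally pulled back from $M$. Transport \eqref{eq:descombes} along the \'etale map $U^\bullet\to M^\bullet$. The result is independent of the local choices, because an automorphism $\pm1$ of the orientation acts by the same sign on both sides. Since $q$ and $q^+$ are smooth, purity gives
\begin{equation}\label{eq:purity}
q^{0*}\sigma^*\ev^!\cong\sigma^*e^!q^*[2\rank N^+].
\end{equation}
Combining these with $\vartheta_q$, $\vartheta_{q^0}$ and Lemma \ref{lem:orichart}, we obtain an isomorphism
\[
\zeta_U\colon q^{0*}\varphi_{\Grad(\fX)}[I]\cong q^{0*}\sigma^*\ev^!\varphi_\fX.
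\]

\begin{lem}\label{lem:local}
Let $p\in U^0$, and identify the fibres of $q^\star o$ and $q^{0\star}u^\star o$ at $p$ tautologically. Under $\vartheta_q$, $\vartheta_{q^0}$ and \eqref{eq:purity}, the germ of $\zeta_U$ at $p$ is $\zeta_f$, for any adapted critical chart of $U^\bullet$ at $p$.
\end{lem}

\begin{proof}
By \cite[Proposition 3.29]{KPS}, the scheme $M$ has an equivariant critical chart $(V,f)$ which is minimal at the image of $p$. Its germ is an adapted critical chart. By Proposition \ref{prop:rigid} it is enough to treat this one.

On this chart, \eqref{eq:descombes} is defined in the proof of \cite[Theorem 7.9]{KPS} as a tensor product of two maps. The first is the adjoint of $\Ex_e\circ\Ex_\pi^{-1}$, so it becomes $\sigma^*\lambda_f$ under $\pi_*\cong\sigma^*$. The second is an isomorphism $Q_{f^0}\cong Q_f$. It comes from the isomorphism $(o_f^{\can})^\mu\cong o_{f^0}^{\can}$ induced by
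\[
K_V|_{V^0}=K_{V^0}\otimes\det(\Omega_V^+\oplus\Omega_V^-).
\]
The chart is minimal at $p$, so there this is the decomposition of $D_p$ used in \eqref{eq:fibreloc}. The second map therefore matches the two trivializations used to define $\zeta_f$.
\end{proof}

\begin{proof}[Construction of the isomorphism in Theorem \ref{thmB}]
By Lemma \ref{lem:contraction} we may replace $\gr_*$ by $\sigma^*$. Theorem \ref{thm:charts} and the isomorphisms $\zeta_U$ show that $\sigma^*\ev^!\varphi_\fX[-I]$ is perverse. Morphisms from $\varphi_{\Grad(\fX)}$ to it are then the sections of a constructible sheaf on $X^0$, whose formation commutes with smooth pullback. So it suffices to prove the following. Given two charts, points $p_i\in U_i^0$, and an isomorphism $q_1^0(p_1)\cong q_2^0(p_2)$, the germs of $\zeta_{U_1}$ and $\zeta_{U_2}$ correspond.

Multiplying a chart by a representation replaces $\zeta_U$ by its pullback. Indeed, \eqref{eq:descombes} commutes with smooth equivariant pullback, the maps $\vartheta$ and \eqref{eq:purity} are compatible with composition, and all the isomorphisms of orientations involved are tautological. Using representations with weights $0$, $1$ and $-1$, we may thus assume that corresponding terms of $U_1^\bullet$ and $U_2^\bullet$ have equal embedding dimensions.

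By Lemma \ref{lem:germs}(3), the given isomorphism of points then extends to an isomorphism of germs $U_1^\bullet\cong U_2^\bullet$ over $X^\bullet$. It need not respect the two actions. However, by Lemma \ref{lem:local} the germ of $\zeta_{U_i}$ depends only on the germ of $U_i^\bullet\to X^\bullet$. Hence the $\zeta_U$ glue to an isomorphism $\zeta_\fX$.

Under the hypotheses of \cite{KPS}, the charts coming from smooth maps $[M/\Gm]\to X$ cover $X^0$. On them $\zeta_U$ is the map used in \cite[Theorem 7.16]{KPS}, so $\zeta_\fX$ is the isomorphism of \cite[Corollary 7.19]{KPS}.
\end{proof}

\subsection{Properties}\label{ssec:properties}

A point of $\Grad^2(X)$ is \defterm{matching} if $\bL_\fX$ has no weights $(m,l)$ with $ml<0$ there \cite[\S5.4]{KPS}. The next proposition completes the proof of Theorem \ref{thmB}.

\begin{prop}\label{prop:properties}\
\begin{enumerate}
\item \textup{(Unitality)} On the locus where $E^\pm=0$, the maps $u$ and $\sigma$ are \'etale, and $\zeta_\fX$ is the pullback isomorphism $\varphi_{\Grad(\fX)}\cong u^*\varphi_\fX$.
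\item \textup{(Multiplicativity)} The Thom--Sebastiani isomorphisms identify $\zeta_{\fX_1\times\fX_2}$ with $\zeta_{\fX_1}\boxtimes\zeta_{\fX_2}$.
\item \textup{(Associativity)} Suppose that $\Grad(\fX)$ is also admissible. Let $Z$ be an open substack of the matching locus, over which $\Filt^2(X)\to\Filt(X^0)\times_{X^0}X^+$ is invertible for both orderings of the factors of $\Theta^2$. Then the two isomorphisms from a shift of $\varphi_{\Grad^2(\fX)}|_Z$ to $\gr^{(2)}_*\ev^{(2)!}\varphi_\fX|_Z$, obtained by composing $\zeta_{\Grad(\fX)}$ and $\zeta_\fX$ for the two orderings, coincide.
\end{enumerate}
\end{prop}

In (3), $\gr^{(2)}$ and $\ev^{(2)}$ are the two maps out of $\Filt^2(X)$, and the two iterated localizations of $o$ are identified tautologically. In the setting of \cite{KPS} one may take $Z$ to be the whole matching locus \cite[Proposition 5.24]{KPS}.

\begin{proof}
By Theorem \ref{thm:charts} and Lemma \ref{lem:local}, the germs of $\zeta$ can be computed from any adapted critical chart of any minimal smooth germ. In case (1) such a chart has $V^0=V^+=V$, so $\lambda_f$ is the identity.

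For (2), products of weakly equivariant charts are weakly equivariant charts, and they cover $X_1^0\times X_2^0$. On them the claim is \cite[Proposition 7.12]{KPS}.

For (3), fix a point of $Z$ and an ordering. By Lemmas \ref{lem:germs}(2) and \ref{lem:adapted}(2), we can choose minimal smooth germs for the two successive attractor correspondences, with adapted critical charts
\[
(U^{00}\leftrightarrows U^{+0}\subset U^0\leftrightarrows U^+\subset U)\ \subset\ (V^{00}\leftrightarrows V^{+0}\subset V^0\leftrightarrows V^+\subset V),
\]
such that the function of the first chart is the restriction $f^0$ of the function $f$ of the second. Put $U^{++}=U^{+0}\times_{U^0}U^+$ and $V^{++}=V^{+0}\times_{V^0}V^+$. Then $U^{00}\leftrightarrows U^{++}\subset U$ is smooth over $Z\leftrightarrows\Filt^2(X)|_Z\to X$. Moreover $(V^{00}\leftrightarrows V^{++}\subset V,f)$ is an adapted critical chart for it. Let $\lambda$ be the morphism attached to this chart in \S\ref{ssec:rigid}.

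Write $e_1\colon V^{+0}\to V^0$ and $r\colon V^{++}\to V^+$ for the inclusions. Let $\pi'\colon V^{++}\to V^{+0}$ be the projection, with section $\sigma'$. Since exchange morphisms are compatible with composition,
\[
\lambda=r^!\lambda_f\circ\pi'^!\lambda_{f^0}.
\]
Under Lemma \ref{lem:contraction}, the base change isomorphism comparing the iterated localization with $\gr_*^{(2)}\ev^{(2)!}$ is induced by the exchange map for the Cartesian square of the two sections. Exchange maps are compatible with pasting of squares, so on our germs it is the map $\sigma'^*r^!\to e_1^!\sigma^*$. On a complex $\pi^*G$, this map is inverse to $\sigma'^*$ of the smooth base change isomorphism $\pi'^*e_1^!G\cong r^!\pi^*G$. Applying naturality to $\lambda_f$, we find that the germ of the composite of $\zeta_{\Grad(\fX)}$ and $\zeta_\fX$ is the restriction of $\lambda$ to $V^{00}$.

At a matching point, the tangent space of $U^{++}$ is the sum of the weight spaces of $TU$ with $m,l\geq0$. This does not depend on the ordering. By Lemma \ref{lem:germs}(3), the composite germs for the two orderings are therefore isomorphic over $Z\leftrightarrows\Filt^2(X)|_Z\to X$. For both orderings the identification of fibres of orientations is the tautological one. The claim now follows from Proposition \ref{prop:rigid}.
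\end{proof}

\section{Applications to the moduli of objects in 3CY categories}

We now deduce Theorem \ref{thmA}. Let $\fM\subset\fM_\cC$ be as in its statement. By \cite[Propositions 8.26 and 8.28]{KPS}, placing $(F'',F')$ in weights $(0,1)$ embeds $\fM\times\fM$ as an open symplectic substack of $\Grad(\fM)$. Its preimage in $\Filt(\fM)$ is $\fM^{2\text{-filt}}$.

As in \cite[Definition 8.4 and Remark 6.12]{KPS}, \defterm{orientation data} consist of an orientation $o$, an isomorphism $u^\star o|_{\fM\times\fM}\cong o\boxtimes o$, and a trivialization of $o$ at $0$. They are \defterm{strong} if this isomorphism is associative and unital.

\begin{proof}[Proof of Theorem \ref{thmA}]
(1) The stack $\fM$ is admissible by Proposition \ref{prop:admissible}. So is $\Grad(\fM)$, which is a union of open substacks of powers of $\fM_\cC$. The fibre of $\gr$ over $(F'',F')$ is the total space $\mathbb V$ of $\mathrm{RHom}(F'',F')[1]$, so $I=-\chi$. Theorem \ref{thmB}, the orientation data and the Thom--Sebastiani isomorphism give the required isomorphism.

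Embed $Z=\fM^3$ in $\Grad^2(\fM)$ with weights $(0,0),(1,0),(1,1)$. These weights form a chain in $\Z^2$. Hence $Z$ lies in the matching locus, and a bifiltered object with these graded pieces is the same as an object with a three-step filtration. By \cite[Proposition 8.20]{KPS}, $Z$ satisfies the hypothesis of Proposition \ref{prop:properties}(3).

On $\fM^3$, Proposition \ref{prop:properties}(1) and (2) identify $\zeta_{\Grad(\fM)}$ with $\zeta_\fM\boxtimes\id$ for one ordering, and with $\id\boxtimes\zeta_\fM$ for the other. For strong orientation data, the two resulting identifications of the iterated localization of $o$ with $o^{\boxtimes3}$ agree. Associativity now follows from Proposition \ref{prop:properties}(3) and the associativity of the Thom--Sebastiani isomorphism, as in \cite[Theorem 8.6]{KPS}. Unitality follows from Proposition \ref{prop:properties}(1) on $\fM\times\{0\}$ and $\{0\}\times\fM$.

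(2) The Verdier dual of (1) is $\gr_!\ev^*\varphi_\fM\cong\varphi_\fM\boxtimes\varphi_\fM[\chi]$. Its stalk at $(F'',F')$ computes $H_c^\bullet(\mathbb V,\varphi_\fM)$. The classical truncation of $\mathbb V$ is
\[
\Ext^1(F'',F')\times\prod_{i\leq0}B^{1-i}\Ext^i(F'',F').
\]
The map $a$ from $\Ext^1(F'',F')$ to this stack is smooth of relative dimension $\chi_{\leq0}(F'',F')$. Its fibres are products of iterated classifying stacks of vector groups, so they are acyclic. Thus $a_!a^*\cong[-2\chi_{\leq0}(F'',F')]$, which gives the formula.

(3) An extension degenerates to the direct sum, and $\fN$ is open. So $\ev$ maps $\gr^{-1}(\fA\times\fN)$ into $\fN$. For connected components $\fA_\alpha$ and $\fN_\beta$, define the action by
\[
H^\bullet(\fA_\alpha,\varphi_\fM)\otimes H^\bullet(\fN_\beta,\varphi_\fM)[-\chi]\to H^\bullet(\gr^{-1}(\fA_\alpha\times\fN_\beta),\ev^!\varphi_\fM)\to H^\bullet(\fN_{\alpha+\beta},\varphi_\fM).
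\]
The first map comes from (1), and the second from the counit $\ev_*\ev^!\to\id$ of the proper map $\ev$. For $\fN=\fA$ this is the multiplication of \cite[Corollary 8.8]{KPS}.

Counits are compatible with base change and composition. So the two triple products are the two sides of the associativity in (1), each followed by pushforward along the same proper map from the stack of three-step filtrations. They are therefore equal. The unit acts trivially by unitality.
\end{proof}

\begin{ex}\label{ex:modules}
Let $\cC$ be the category of perfect modules over a Ginzburg dg algebra, or of perfect complexes on a smooth quasi-projective Calabi--Yau threefold. The points of $\fM_\cC$ are then dg modules with finite-dimensional cohomology, or complexes with proper support. Let $\fA$ consist of those concentrated in degree $0$, and $\fN$ of those concentrated in degrees $[-n,0]$, where $0\leq n\leq\infty$.

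For a family $F$ in $\fN$ and a family $F''$ in $\fA$, a map $F\to F''$ is the same as a map $H^0(F)\to F''$. Its fibre lies in $\fN$ exactly when that map is surjective. So the base change of $\ev$ to the family $F$ is the relative quiver Grassmannian, or the relative Quot scheme, of $H^0(F)$. This is proper once the dimension vector or the Hilbert polynomial of $F''$ is fixed.

Thus Theorem \ref{thmA}(3) applies whenever $\fM_\cC$ has strong orientation data. By \cite[Corollary 8.36]{KPS} this is the case for quivers with potentials, local curves and local surfaces. For $n\geq1$ the stack $\fN$ is not $1$-Artin.
\end{ex}

\end{document}
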